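\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{define}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\CHSH}{\mathrm{CHSH}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Amp}{Amp}

\title{Tsirelson Bounds from Nontrivial Communication Complexity,\\ and a Noise Bound for Circuits with Free XOR Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shutty, Wootters and Hayden constructed nonlocal games that cannot be won with more than the quantum probability unless communication complexity collapses. The bound behind their construction is attained classically, and the quantum advantage comes from an attached game that entangled players always win. Under the same hypothesis we derive bounds that only entangled players attain. Call a box synchronous if equal inputs always produce equal outputs. We prove that a synchronous box, used together with shared entanglement, collapses communication complexity if and only if its matrix of probabilities is not positive semidefinite. A robust version shows that once a consistency test is added to any XOR game, the quantum value is the exact threshold for collapse. For CHSH it suffices to run the test half of the time, and there is an example with only three questions. We also prove that circuits of noisy AND gates and noiseless XOR gates cannot compute reliably at noise rate $\frac12-\frac1{2\sqrt3}\approx0.211$. Such circuits therefore cannot establish Tsirelson's bound for the plain CHSH game, a conclusion that previously rested on a conjecture.
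\end{abstract}

\section{Introduction}\label{sec:intro}

Why does nature permit no correlations stronger than the quantum ones? A candidate answer is that stronger correlations would make communication too cheap. Two distant parties could then evaluate any Boolean function of their joint input, with constant advantage, by exchanging a constant number of bits. When this is possible, communication complexity is called \emph{trivial}.

The standard test of this answer is the CHSH game \cite{CHSH}, in which Alice and Bob receive random bits $x,y$ and must return bits with $a\oplus b=x\land y$. Its classical value is $3/4$, and its quantum value is Tsirelson's bound \cite{Tsi},
\[ \omega_Q(\CHSH)=\tfrac12+\tfrac1{\sqrt8}\approx0.854 .\]
Van Dam \cite{vD} showed that winning with certainty makes communication complexity trivial. Brassard et al.\ \cite{BBLMTU} showed that any winning probability above $\frac12+\frac1{\sqrt6}\approx0.908$ does so too. The interval between these two numbers is still open \cite{survey}.

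Shutty, Wootters and Hayden \cite{SWH} proved two theorems about this question. The first \cite[Theorem 2.3]{SWH} gives games whose quantum value cannot be exceeded by any extension of quantum mechanics with nontrivial communication complexity. Each combines an \emph{amplification game}, where entanglement does not help, with the magic square game, which entangled players win with certainty. So the principle constrains only a component whose quantum and classical values coincide. The second \cite[Theorem 2.4]{SWH} says that the circuits of noisy AND and noiseless XOR gates used in \cite{BBLMTU} cannot improve on $0.908$. It is conditional on a conjecture that a bound for formulas extends to circuits.

We ask whether nontrivial communication complexity can explain a quantum advantage that stops short of perfect play. We find that it explains the advantage in every XOR game, provided that the players are also tested for agreement on equal questions.

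\subsection{Contributions}

As in \cite[Theorem 2.3]{SWH}, we consider theories that contain quantum mechanics, so our protocols may use entanglement.

\begin{itemize}
\item[(1)] We determine exactly which synchronous boxes make communication complexity trivial, for any number of inputs and outputs. When the outputs are unbiased bits, these are precisely the boxes that are not quantum.

\item[(2)] We show that the quantum value of every XOR game with a sufficiently frequent consistency test is the threshold for collapse. The same holds for a three-question game with classical value $5/6$ and quantum value $7/8$. This strengthens \cite[Theorem 2.3]{SWH}, which we recover with XOR games alone.

\item[(3)] We prove that circuits of $\eps$-noisy AND gates and noiseless XOR gates cannot compute reliably when $3(1-2\eps)^2\le1$. The previous unconditional bound required $\eps\ge1/4$, and ours requires $\eps\ge0.2114$.
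\end{itemize}

Result (3) falls short of the threshold $1/6$ conjectured in \cite{SWH}. We also do not lower the number $0.908$ for CHSH without a consistency test.

\subsection{Organization}

Section~\ref{sec:overview} states the theorems and describes the ideas behind them. Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:defs} fixes definitions. We prove the classical result (3) in Section~\ref{sec:circuits}, result (1) in Section~\ref{sec:sync}, and result (2) in Section~\ref{sec:games}. Section~\ref{sec:conclusion} lists open problems.

\section{Results and Technical Overview}\label{sec:overview}

A \emph{theory} is a set $S$ of bipartite nonsignalling boxes that is closed under wirings and contains the set $Q$ of quantum boxes. It is \emph{trivial} if it makes communication complexity trivial. We say that a game $G$ is \emph{pinned} if $\omega_S(G)=\omega_Q(G)$ for every nontrivial theory $S$. Since $Q$ is nontrivial, the quantum value of a pinned game is exactly the largest value compatible with nontrivial communication complexity.

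\subsection{Which synchronous boxes collapse communication complexity}

A box $P(a,b\mid x,y)$ is \emph{synchronous} if both parties have the same input and output alphabets and $P(a,b\mid x,x)=0$ whenever $a\ne b$. We regard $P$ as a square matrix with rows $(x,a)$ and columns $(y,b)$. Throughout, ``positive semidefinite'' includes ``symmetric''.

\begin{thm}[Dichotomy for synchronous boxes]\label{thm:sync}
A synchronous nonsignalling box $P$ belongs to some nontrivial theory if and only if the matrix $P$ is positive semidefinite. If the outputs of $P$ are unbiased bits, this holds if and only if $P$ is quantum.
\end{thm}

The main ingredient is an inequality that does not need exact synchronicity. A box with outputs $\pm1$ has a \emph{correlation matrix} $C_{xy}=\E[ab\mid x,y]$. When $C$ is square, let
\[ \Delta(C)=\sum_x(1-C_{xx})\ge0 .\]

\begin{lem}[Approximate positivity]\label{lem:main}
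Let $C$ be an $n\times n$ correlation matrix of a box in a nontrivial theory. Then every $w\in\R^n$ satisfies
\[ w^TCw\ \ge\ -2\,\|w\|_1^2\,\Delta(C). \]
\end{lem}

The starting point is the three-bit majority amplifier of \cite{BBLMTU}. It can be read as a statement about $4\times4$ correlation matrices with unit diagonal: if the entries have a negative sum, then communication complexity is trivial. Our new step uses entanglement to turn any vector $w$ with $w^TCw<0$ into such a $4\times4$ matrix. The players choose among four measurements of a maximally entangled state, and the outcomes select the inputs to the box. We design the measurements so that, in the sum of the sixteen resulting correlations, everything cancels except a multiple of $w^TCw$.

\subsection{Games whose quantum advantage is pinned}

Let $G$ be an XOR game with disjoint question sets $X$ and $Y$, and let $q\in[0,1]$. The \emph{checked game} $G^{(q)}$ is the following XOR game. With probability $q$, both players receive the same uniformly random element of $X\cup Y$ and must give equal answers. Otherwise they play $G$, and a fair coin decides who takes which role. Each player sees only his or her own question.

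The \emph{triangle game} has three questions. With probability $1/2$ the players receive the same random question and must give equal answers. Otherwise they receive a random pair of distinct questions and must give different answers.

\begin{thm}[Tsirelson bounds from nontrivial communication complexity]\label{thm:games}
The following games are pinned.
\begin{enumerate}
\item The game $G^{(q)}$, for every XOR game $G$ with $n=|X|+|Y|$ questions and every $q\ge 2n^2/(2n^2+1)$.
\item The game $\CHSH^{(q)}$, for every $q\ge\sqrt2-1$.
\item The triangle game.
\end{enumerate}
In the first two cases the classical and quantum values are $q+(1-q)\omega_\cl(G)$ and $q+(1-q)\omega_Q(G)$. For the triangle game they are $5/6$ and $7/8$.
\end{thm}

For example, $\CHSH^{(1/2)}$ has classical value $0.875$, quantum value $\frac34+\frac{\sqrt2}8\approx0.927$ and nonsignalling value $1$. Any improvement on the quantum value, however small, makes communication complexity trivial.

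Part 1 follows from Lemma~\ref{lem:main} and semidefinite duality. Parts 2 and 3 use a more efficient construction, in which each player measures a cyclic shift whose signs are his or her input bits.

The games in \cite{SWH} have the further property that every trivial theory beats one of them. We can keep this property.

\begin{cor}\label{cor:family}
There are pinned XOR games $G_1,G_2,\dots$ with $\omega_\cl(G_k)<\omega_Q(G_k)<1$ such that every trivial theory $S$ has $\omega_S(G_k)>\omega_Q(G_k)$ for some $k$.
\end{cor}

\subsection{An unconditional limit on circuits of AND and XOR gates}

Let $\cC_{\eps,\tau}$ be the class of circuits, with unrestricted fan-out, whose AND and XOR gates err independently with probabilities $\eps$ and $\tau$. Let $\conv\cC_{\eps,\tau}$ be the class of their probabilistic mixtures.

\begin{thm}[Noise bound with free XOR gates]\label{thm:circuits}
Suppose that $3(1-2\eps)^2\le1$ and $\tau\in[0,1]$. For odd $m$, no element of $\conv\cC_{\eps,\tau}$ computes the majority of $m$ bits with advantage greater than $\sqrt{3/m}$. In particular, $\conv\cC_{\eps,\tau}$ does not support reliable computation.
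\end{thm}

In \cite{BBLMTU}, two boxes that win CHSH with probability $p$ give an AND gate with $1-2\eps=(2p-1)^2$, and XOR gates are noiseless. By Theorem~\ref{thm:circuits}, circuits of these gates cannot compute reliably when
\[ \tfrac12\le p\le\tfrac12\big(1+3^{-1/4}\big)\approx0.880 .\]
This range extends strictly beyond Tsirelson's bound.

The usual arguments follow a signal along paths and lose a constant factor at each gate, so they fail when $\tau=0$. We instead bound the information carried by any $k$ parities of wires. XOR gates then cost nothing, and Gaussian elimination confines each noisy gate to one of the $k$ parities.

\section{Related Work}\label{sec:related}

\subsection{Principles that Limit Nonlocality}

After \cite{vD,BBLMTU}, further boxes were shown to collapse communication complexity by distillation, by other wirings and by a finer analysis of the majority protocol \cite{BS,BBP,BBCNP}. Mori \cite{Mori} showed that three-bit majority is the best amplifier within a natural family of protocols. Information causality \cite{IC} does imply Tsirelson's bound for CHSH, but it is a different principle.

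Besides \cite{SWH}, the closest work to Theorem~\ref{thm:sync} is that of Botteron and Weber \cite{BW}. They give sufficient conditions under which nonsignalling strategies for graph isomorphism and coloring games cause a collapse. Perfect strategies for those games are synchronous. Theorem~\ref{thm:sync} decides the question for every synchronous box, when entanglement is also available.

The non-collapsing half of Theorem~\ref{thm:sync} is essentially known. It rests on the set $Q^1$, the first level of the hierarchy of \cite{NPA}, which Navascu\'es and Wunderlich \cite{NW} identified with macroscopic locality and showed to be closed under wirings. The communication lower bound is the vector argument of \cite{LS}; see \cite{NGHA} for the almost-quantum set. We include a proof for completeness. The collapsing half is new, to our knowledge.

Synchronous correlations were studied in \cite{PSSTW}, and consistency tests are a standard device in nonlocal games. The triangle game is a version of the three-setting experiment of Bell \cite{Bell} and Mermin \cite{Mermin}. The use of semidefinite duality to certify Tsirelson bounds follows Wehner \cite{Wehner}.

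\subsection{Noise Thresholds for Circuits}

Evans and Schulman \cite{ES} proved that reliable computation is impossible when all gates have fan-in at most $k$ and noise $\eps$ with $k(1-2\eps)^2\le1$. Our proof of Theorem~\ref{thm:circuits} borrows their contraction of information across a noisy gate and their induction on the last gate; see also \cite{PW}. The new point is to run the induction over parities of wires, which allows noiseless XOR gates. Table~\ref{tab:bounds} compares the known bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Source & Model & Reliable computation (for $\eps\le1/2$)\\
\hline\hline
\cite{BBLMTU} & circuits, $\tau=0$ & possible for $\eps<1/6$\\
\cite{SWH} & formulas, $0<\tau<1$ & impossible for $\eps>1/6$\\
\cite{SWH} & circuits, any $\tau$ & impossible for $\eps\ge1/6$, given a conjecture\\
\cite[Figure 2]{SWH} & circuits, any $\tau$ & impossible for $\eps\ge1/4$\\
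Theorem~\ref{thm:circuits} & circuits, any $\tau$ & impossible for $\eps\ge\frac12-\frac1{2\sqrt3}$\\
\hline
\end{tabular}
\caption{Results for AND gates with noise $\eps$ and XOR gates with noise $\tau$.}\label{tab:bounds}
\end{table}

\section{Formal Definitions}\label{sec:defs}

\subsection{Noisy Circuits}

A randomized circuit with output bit $Y$ computes a Boolean function $f$ with \emph{advantage} $\delta_0$ if $\E[(-1)^{Y\oplus f(x)}]\ge\delta_0$ on every input $x$. A class of circuits \emph{supports reliable computation} if one advantage $\delta_0>0$ is achievable for all $f$.

A \emph{wire} is an input bit or the output of a gate. A \emph{parity} is a sum modulo $2$ of wires and constants.

\begin{define}\label{def:weak}
A \textbf{gate of width $r\ge0$ and bias $\delta$} outputs $\ell_0\oplus h(\ell_1,\dots,\ell_r)\oplus e$. Here the $\ell_i$ are parities of earlier wires, $h$ is any Boolean function, and $e$ is a fresh independent bit with $\E(-1)^e=\delta$. The gate is \textbf{weak} if $(r+1)\delta^2\le1$.
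\end{define}

XOR gates, negations and constants have width $0$, so they are weak at every noise rate. A noisy AND gate has width $2$ and bias $1-2\eps$.

Let $\mu_m=\E|\Lambda|$, where $\Lambda$ is a sum of $m$ independent uniform signs. Since $\E\Lambda^2=m$ and $\E\Lambda^4\le3m^2$, H\"older's inequality gives $\mu_m\ge\sqrt{m/3}$.

\subsection{Boxes, Theories and XOR Games}

A \emph{box} is a conditional distribution $P(a,b\mid x,y)$ on finite alphabets in which each party's marginal is independent of the other party's input. A \emph{sign box} has outputs $\pm1$.

In a deterministic \emph{wiring} of boxes $P_1,\dots,P_N$, each party uses every box once. The party chooses the next box and its input as a function of its own input and the outputs it has seen, and finally outputs a function of all this data. The two parties may use different orders. The output strings $(a_i)$ and $(b_i)$ occur with probability
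\begin{equation}\label{eq:wiring}
\prod_iP_i(a_i,b_i\mid x_i,y_i),
\end{equation}
where $x_i,y_i$ are the box inputs chosen along those strings. A general wiring is a mixture of deterministic ones.

\begin{define}
A \textbf{theory} is a set of boxes that contains $Q$ and is closed under wirings. It is \textbf{trivial} if there is a $\delta_0>0$ such that, for all finite $X,Y$ and all $f:X\times Y\to\{\pm1\}$, it contains a sign box with $f(x,y)C_{xy}\ge\delta_0$ for all $x,y$.
\end{define}

With such a box, one bit of communication computes $f$ with probability at least $(1+\delta_0)/2$. Conversely, a protocol with constant communication and constant advantage yields such a box when the parties guess its transcript. So this definition agrees with the usual one \cite[Proposition 2.2 and Appendix A]{SWH}.

An \emph{XOR game} is a real matrix $B$ with $\sum_{x,y}|B_{xy}|=1$. The questions $(x,y)$ are asked with probability $|B_{xy}|$, and the answers $a,b\in\{\pm1\}$ win if $ab$ is the sign of $B_{xy}$. A sign box has \emph{bias} $\ip BC=\sum_{x,y}B_{xy}C_{xy}$ and wins with probability $(1+\ip BC)/2$. We write $\omega_S$ for the supremum of the winning probability over $S$, and $\omega_\cl$ for the classical value.

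We use \emph{Tsirelson's theorem} \cite{Tsi}: a matrix $C$ is the correlation matrix of a quantum sign box if and only if $C_{xy}=\ip{\alpha_x}{\beta_y}$ for some real unit vectors $\alpha_x,\beta_y$. The box may be taken to have unbiased outputs.

\section{Proof of Theorem~\ref{thm:circuits}: Noise bound with free XOR gates}\label{sec:circuits}

Feed a circuit independent uniform bits $X_1,\dots,X_m$, and let $\Lambda=\sum_i(-1)^{X_i}$. For a tuple $U$ of random variables, define
\[ J(U)=\E\big[\,\E[\Lambda\mid U]^2\,\big]. \]
By Jensen's inequality, $J(U')\le J(U)$ whenever $U'$ is a function of $U$.

\begin{lem}\label{lem:contract}
Let $U$ be a tuple of bits and let $T$ be a bit. Let $e$ be a bit that is independent of $(\Lambda,U,T)$ and has $\E(-1)^e=\delta$. Then
\[ J(U,T\oplus e)\le(1-\delta^2)J(U)+\delta^2J(U,T). \]
\end{lem}
\begin{proof}
Conditionally on $U$, let $t$ be the mean of $(-1)^T$ and let $c$ be its covariance with $\Lambda$. Every function of one bit is affine, so linear regression gives
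\[ J(U,T)-J(U)=\E\Big[\frac{c^2}{1-t^2}\Big], \]
where $0/0$ is read as $0$. Replacing $T$ by $T\oplus e$ replaces $(c,t)$ by $(\delta c,\delta t)$. This multiplies the numerator by $\delta^2$ and does not decrease the denominator.
\end{proof}

\begin{lem}\label{lem:parities}
In a circuit of weak gates, any $k$ parities satisfy $J(W_1,\dots,W_k)\le k$.
\end{lem}
\begin{proof}
We use induction on the number of gates, for all $k\ge0$ at once.

Suppose there are no gates. Let $I$ be the set of $i$ for which $X_i$ lies in the $\mathbb F_2$-span of $W_1,\dots,W_k$ and the constant $1$. Then $|I|\le k$, and each $X_i$ with $i\notin I$ is independent of $(W_1,\dots,W_k)$. Hence $\E[\Lambda\mid W_1,\dots,W_k]=\sum_{i\in I}(-1)^{X_i}$, and $J=|I|$.

Now let the last gate output $\ell_0\oplus h(\ell_1,\dots,\ell_r)\oplus e$, with bias $\delta$. If no $W_j$ involves this wire, the inductive hypothesis applies directly. Otherwise, say that $W_k$ involves it, and add $W_k$ to every other $W_j$ that does. This operation is invertible, so it preserves $J$. Afterwards $U=(W_1,\dots,W_{k-1})$ consists of parities of earlier wires, and
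\[ W_k=T\oplus e,\qquad T=\ell_0'\oplus h(\ell_1,\dots,\ell_r), \]
where $\ell_0'$ is also a parity of earlier wires. The inductive hypothesis gives $J(U)\le k-1$ and
\[ J(U,T)\le J(U,\ell_0',\ell_1,\dots,\ell_r)\le k+r .\]
By Lemma~\ref{lem:contract},
\[ J(U,W_k)\le(1-\delta^2)(k-1)+\delta^2(k+r)=k-1+(r+1)\delta^2\le k. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuits}]
When $3(1-2\eps)^2\le1$, every gate of a circuit in $\cC_{\eps,\tau}$ is weak. Let $Y$ be the output. The Cauchy--Schwarz inequality and Lemma~\ref{lem:parities} give
\[ \E[\Lambda(-1)^Y]\le\sqrt{J(Y)}\le1 .\]
The bound of $1$ passes to mixtures by linearity. The majority of the $X_i$ is $0$ exactly when $\Lambda>0$. So if $Y$ computes the majority with advantage $\delta_0$, then $\E[\Lambda(-1)^Y]\ge\delta_0\mu_m$. Thus $\delta_0\le1/\mu_m\le\sqrt{3/m}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sync}: Dichotomy for synchronous boxes}\label{sec:sync}

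We first recall the criterion for amplification. We then prove Lemma~\ref{lem:main}, describe a nontrivial theory that contains all positive semidefinite synchronous boxes, and combine the two.

\subsection{Amplification}

Consider a sign box with inputs $u,v\in\{\pm1\}^m$. Its \emph{slope} is
\[ \sigma=\E_{u,v}\big[\ip uv\,C_{uv}\big], \]
where $u$ and $v$ are independent and uniform. The next lemma is the amplification argument of \cite{BBLMTU}, in the general form found in \cite[Section 8]{SWH}.

\begin{lem}\label{lem:slope}
In a nontrivial theory, every slope is at most $1$.
\end{lem}
\begin{proof}
Suppose that some box has slope $\sigma>1$. Write $\circ$ for the coordinatewise product. Let the parties share uniform $r\in\{\pm1\}^m$ and $s\in\{\pm1\}$. Alice inputs $s(r\circ u)$ and multiplies her output by $s$, while Bob inputs $r\circ v$. The new box has correlation $F(u\circ v)$, where
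\[ F(z)=\E_{r,s}\big[s\,C_{s(r\circ z),\,r}\big]. \]
The function $F$ is odd, and $\E_z[F(z)\sum_jz_j]=\sigma$ for uniform $z$.

Let $\phi(\eta)=\E F(z)$, where now the $z_j$ are independent signs of mean $\eta$. Then $\phi$ is an odd polynomial with $\phi'(0)=\sigma$. Choose $\sigma'>1$ and $\eta_0\in(0,1)$ such that $\phi(\eta)\ge\sigma'\eta$ on $[0,\eta_0]$.

Fix $f:X\times Y\to\{\pm1\}$. The parties can produce correlation $f(x,y)/|X|$ classically. They share a uniform $x'\in X$, Bob outputs $f(x',y)$, and Alice outputs $1$ if $x=x'$ and a fair coin otherwise. Given a box with correlation $\eta f(x,y)$, they can run $m$ independent copies and feed the outputs into the box above. The result has correlation $\phi(\eta)f(x,y)$. They repeat this until $\eta\ge\eta_0$. Since $\eta_0$ does not depend on $f$, the theory is trivial.
\end{proof}

The case $m=3$ gives the following form of the majority amplifier.

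\begin{lem}\label{lem:four}
If $K$ is a $4\times4$ correlation matrix in a nontrivial theory, then $\sum_{i,j}K_{ij}\ge-4\Delta(K)$.
\end{lem}
\begin{proof}
Let $t_1,\dots,t_4$ be the vectors in $\{\pm1\}^3$ whose coordinates have product $1$. Then $\ip{t_i}{t_j}$ is $3$ if $i=j$ and $-1$ otherwise. Every vector in $\{\pm1\}^3$ equals $st_i$ for a unique sign $s$ and index $i$. On input $st_i$, let each party feed $i$ to the box and multiply the output by $s$. The slope is
\[ \frac1{16}\sum_{i,j}\ip{t_i}{t_j}K_{ij}=\frac1{16}\Big(4\tr K-\sum_{i,j}K_{ij}\Big). \]
Now use $\tr K=4-\Delta(K)$ and Lemma~\ref{lem:slope}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

Fix a sign box with correlation matrix $C$. A \emph{signed measurement} on $\mathbb C^d$ is an orthonormal basis in which each vector carries a sign and a label, the label being an input to the box. We describe it by matrices $A_x$, where $A_x$ is the signed sum of the projections onto the basis vectors labeled $x$.

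Let the parties share the state $d^{-1/2}\sum_je_j\otimes e_j$. Alice measures in a signed measurement $(A_x)$, and Bob measures in the complex conjugate of a signed measurement $(A'_y)$. Each feeds the observed label to the box and multiplies the output by the observed sign. Basis vectors $\psi$ and $\overline{\psi'}$ are observed with probability $|\ip\psi{\psi'}|^2/d$. So the final outputs have correlation
\begin{equation}\label{eq:measure}
\frac1d\sum_{x,y}C_{xy}\tr(A_xA'_y).
\end{equation}
If each party chooses the measurement according to a new input, this procedure is a wiring of the given box with a quantum box. It therefore stays inside the theory.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Both parties may negate their outputs on every input $x$ with $w_x<0$, and this does not change $\Delta(C)$. After scaling, we may therefore assume that $w_x\ge0$ and $\sum_xw_x=1$. Extend the box by an input $0$ on which a party always outputs $+1$, so that $C_{00}=1$.

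Let $e_1,\dots,e_n,h$ be an orthonormal basis of $\R^{n+1}$, and set
\[ g=\sum_x\sqrt{w_x}\,e_x,\qquad f_x=e_x-\sqrt{w_x}\,g .\]
Then $g$ and $h$ are orthonormal, each $f_x$ is orthogonal to both, and $\ip{f_x}{f_y}=\ip{e_x}{e_y}-\sqrt{w_xw_y}$. Hence each row of the following table is an orthonormal basis, and so defines a signed measurement $(A^i_x)_{0\le x\le n}$.
\[
\begin{array}{c|cc|cc}
i&\text{vector labeled }x\ge1&\text{sign}&\text{vector labeled }0&\text{sign}\\\hline
1&f_x+\sqrt{w_x}\,g&+&h&+\\
2&f_x-\sqrt{w_x}\,g&+&h&-\\
3&f_x+\sqrt{w_x}\,h&-&g&+\\
4&f_x-\sqrt{w_x}\,h&-&g&-
\end{array}
\]
By \eqref{eq:measure}, the theory contains a box with the $4\times4$ correlation matrix
\[ K_{ij}=\frac1{n+1}\sum_{x,y=0}^nC_{xy}\tr(A^i_xA^j_y). \]

For fixed $i$, the trace $\tr(A^i_xA^i_y)$ is $1$ if $x=y$ and $0$ otherwise. So $K_{ii}=1-\Delta(C)/(n+1)$, and
\[ \Delta(K)=\frac{4\Delta(C)}{n+1}. \]
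Next we sum over $i$. We have $\sum_iA^i_0=0$. For $x\ge1$,
\[ \sum_iA^i_x=\big(2f_xf_x^T+2w_x\,gg^T\big)-\big(2f_xf_x^T+2w_x\,hh^T\big)=2w_x\,(gg^T-hh^T). \]
The square of $gg^T-hh^T$ has trace $2$, so
\[ \sum_{i,j}K_{ij}=\frac{8\,w^TCw}{n+1}. \]
Lemma~\ref{lem:four} now reads $8\,w^TCw\ge-16\Delta(C)$, as required.
\end{proof}

Lemma~\ref{lem:main} constrains only the symmetric part of $C$. Tensor powers take care of the rest.

\begin{lem}\label{lem:psd}
In a nontrivial theory, every square correlation matrix $C$ with unit diagonal is positive semidefinite.
\end{lem}
\begin{proof}
Using $k$ copies of the box and multiplying the outputs gives the correlation matrix $C^{\otimes k}$, which also has unit diagonal. By Lemma~\ref{lem:main}, its quadratic form is nonnegative on real vectors. Let $z\in\mathbb C^n$, and apply this to the real and imaginary parts of $z^{\otimes k}$. We obtain
\[ \operatorname{Re}\big((z^*Cz)^k\big)\ge0\qquad\text{for all }k\ge1 .\]
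A complex number whose powers all have nonnegative real part is a nonnegative real number. So $z^*Cz\ge0$ for every complex $z$. This forces $C$ to be Hermitian and positive semidefinite.
\end{proof}

\subsection{The Theory $Q^1$}

A box lies in $Q^1$ if there are real vectors $\alpha_{xa},\beta_{yb}$ and a unit vector $\psi$ with the following properties \cite{NPA,NW}. For each $x$, the vectors $\alpha_{xa}$ are pairwise orthogonal and sum to $\psi$. The same holds for the vectors $\beta_{yb}$, for each $y$. Finally, $P(a,b\mid x,y)=\ip{\alpha_{xa}}{\beta_{yb}}$.

\begin{lem}[cf.\ \cite{NW,LS}]\label{lem:Q1}
The set $Q^1$ is a nontrivial theory.
\end{lem}
\begin{proof}
A quantum box has a realization by projective measurements on a pure state $\psi$. Applying the projections to $\psi$ gives the required vectors, with respect to the real part of the inner product. So $Q\subseteq Q^1$. Weighted direct sums show that $Q^1$ is closed under mixtures.

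Consider a deterministic wiring of boxes $P_i\in Q^1$, and fix Alice's input. To her output string $(a_i)$ assign the vector $\bigotimes_i\alpha^i_{x_ia_i}$. The runs that produce two distinct strings agree until they reach a box that receives the same input and returns different outputs. So the two vectors are orthogonal. Summing over outputs from the leaves of her decision tree to the root shows that the vectors add up to $\bigotimes_i\psi^i$. The same holds for Bob, and the inner products are the probabilities \eqref{eq:wiring}. Adding the vectors that lead to the same final output shows that the wired box lies in $Q^1$.

A sign box in $Q^1$ has $C_{xy}=\ip{\alpha_x}{\beta_y}$, where $\alpha_x=\alpha_{x,+}-\alpha_{x,-}$ and $\beta_y=\beta_{y,+}-\beta_{y,-}$ are unit vectors. Let $H$ be an $N\times N$ Hadamard matrix, with $N$ a power of $2$. Its operator norm is $\sqrt N$, so $\ip HC\le N^{3/2}$. If $H_{xy}C_{xy}\ge\delta_0$ for all $x,y$, then $\delta_0\le N^{-1/2}$. Hence $Q^1$ is nontrivial.
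\end{proof}

\subsection{Proof of Theorem~\ref{thm:sync}}

\begin{proof}
Let $P$ be synchronous, with input alphabet $X$ and output alphabet $O$.

Suppose that $P$ lies in a nontrivial theory. Define a sign box whose inputs are pairs $(x,\chi)$ with $\chi\in\{\pm1\}^O$. On this input a party feeds $x$ to $P$, receives $a$ and outputs $\chi_a$. The correlation matrix is $C=L^TPL$, where column $(x,\chi)$ of $L$ is $e_x\otimes\chi\in\R^{X\times O}$. Synchronicity gives $C$ a unit diagonal, so $C$ is positive semidefinite by Lemma~\ref{lem:psd}. The columns of $L$ span $\R^{X\times O}$, so $LR=I$ for some matrix $R$. Then $P=R^TCR$ is positive semidefinite.

Conversely, suppose that $P$ is the Gram matrix of vectors $\alpha_{xa}$. By synchronicity, $\alpha_{xa}\perp\alpha_{xb}$ for $a\ne b$. The vectors $\psi_x=\sum_a\alpha_{xa}$ satisfy $\ip{\psi_x}{\psi_y}=1$ for all $x,y$, so they all equal one unit vector. Taking $\beta_{yb}=\alpha_{yb}$ shows that $P\in Q^1$, and Lemma~\ref{lem:Q1} applies.

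Finally, let $P$ be a synchronous sign box with unbiased outputs. Such a box is determined by its correlation matrix. If $P$ lies in a nontrivial theory, that matrix is a Gram matrix of unit vectors by Lemma~\ref{lem:psd}. Then $P$ is quantum by Tsirelson's theorem. Conversely, every quantum box lies in $Q^1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:games}: Tsirelson bounds from nontrivial communication complexity}\label{sec:games}

For each game we give a quantum strategy and a matching upper bound that holds in every nontrivial theory. By Lemma~\ref{lem:Q1} the upper bound also applies to quantum boxes. This identifies the quantum value and shows that the game is pinned.

\subsection{Checked XOR Games}

Let $G$ have matrix $B$ and quantum bias $\beta$. Define the $n\times n$ matrix
\[ M=\frac12\begin{pmatrix}0&B\\B^T&0\end{pmatrix}. \]
The game $G^{(q)}$ has matrix $\frac qnI+(1-q)M$. So a box with correlation matrix $C$ has bias
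\begin{equation}\label{eq:bias}
q\Big(1-\frac{\Delta(C)}n\Big)+(1-q)\ip MC .
\end{equation}
By Tsirelson's theorem,
\begin{equation}\label{eq:sdp}
\beta=\max\{\ip MC:\ C\succeq0,\ C_{xx}=1\text{ for all }x\},
\end{equation}
and every feasible $C$ is quantum. Hence quantum players achieve bias $q+(1-q)\beta$, which means winning probability $q+(1-q)\omega_Q(G)$.

Classical players win $G$ with probability at most $\omega_\cl(G)$ under either assignment of roles. They attain this, and pass every test, by both using an optimal deterministic table of answers on $X\cup Y$. So the classical value is $q+(1-q)\omega_\cl(G)$.

\begin{proof}[Proof of Theorem~\ref{thm:games}, part 1]
The identity matrix is strictly feasible for \eqref{eq:sdp}. By semidefinite duality there is a diagonal matrix $D$ with $\tr D=\beta$ and $D-M\succeq0$. Since $M$ has zero diagonal, the entries of $D$ are nonnegative and $\tr(D-M)=\beta$. Write $D-M=\sum_kw_kw_k^T$. Then $\sum_k\|w_k\|_1^2\le n\sum_k\|w_k\|_2^2=n\beta$.

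If $C$ comes from a nontrivial theory, Lemma~\ref{lem:main} gives
\begin{equation}\label{eq:robust}
\ip MC=\ip DC-\sum_kw_k^TCw_k\le\beta+2n\beta\,\Delta(C).
\end{equation}
The hypothesis on $q$ says that $q/n\ge2n(1-q)$. Since $\beta\le1$, the bias \eqref{eq:bias} is at most $q+(1-q)\beta$.
\end{proof}

\subsection{An Amplifier from a Signed Cyclic Shift}

Let $\Gamma_n$ be the $n\times n$ matrix with entries $\cos(\pi(x-y)/n)$, for $0\le x,y<n$.

\begin{lem}\label{lem:cycle}
Let $n\ge2$. Every $n\times n$ correlation matrix $C$ in a nontrivial theory satisfies $\ip{\Gamma_n}C\le n^2/2$.
\end{lem}
\begin{proof}
Let $E_j=e_{j+1}e_j^T$, with indices modulo $n$. For $u\in\{\pm1\}^n$ let
\[ Z(u)=\sum_ju_jE_j .\]
This is an orthogonal matrix with $Z(u)^n=\pm I$. Its eigenvalues are therefore powers of $\zeta=e^{i\pi/n}$, and the projection onto the eigenspace of $\zeta^k$ is
\[ \Pi_k(u)=\frac1{2n}\sum_{r=-n+1}^n\zeta^{-kr}Z(u)^r .\]
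On input $u$, a party measures in an eigenbasis of $Z(u)$. An eigenvector with eigenvalue $s\zeta^x$, where $s=\pm1$ and $0\le x<n$, has label $x$ and sign $s$. This is a signed measurement with $A_x(u)=\Pi_x(u)-\Pi_{x+n}(u)$.

For $|r|\le n$, each nonzero entry of $Z(u)^r$ is a product of $|r|$ distinct coordinates of $u$. So only the terms $r=\pm1$ are correlated with $u_j$. Using $Z(u)^{-1}=Z(u)^T$ and $\zeta^n=-1$, we get
\[ \E_u[u_jA_x(u)]=\frac1n\big(\zeta^{-x}E_j+\zeta^xE_j^T\big). \]
Also $\tr(E_j^2)=0$ and $\tr(E_jE_j^T)=1$. By \eqref{eq:measure}, the resulting box has slope
\[ \frac1n\sum_{x,y}C_{xy}\sum_j\tr\Big(\E_u[u_jA_x(u)]\;\E_v[v_jA_y(v)]\Big)
=\frac1{n^2}\sum_{x,y}C_{xy}\big(\zeta^{x-y}+\zeta^{y-x}\big)=\frac2{n^2}\ip{\Gamma_n}C .\]
Lemma~\ref{lem:slope} bounds this by $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:games}, part 2]
Number the four CHSH questions $x=1$, $y=0$, $x=0$, $y=1$ as $0,1,2,3$. Then $M$ has entry $1/8$ on the pairs $\{0,1\}$, $\{1,2\}$ and $\{2,3\}$, entry $-1/8$ on $\{0,3\}$, and zeros elsewhere. Thus $\Gamma_4=I+4\sqrt2\,M$. In a nontrivial theory, Lemma~\ref{lem:cycle} gives $4-\Delta(C)+4\sqrt2\ip MC\le8$, that is,
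\[ \ip MC\le\frac1{\sqrt2}\Big(1+\frac{\Delta(C)}4\Big). \]
The hypothesis $q\ge\sqrt2-1$ says that $q\ge(1-q)/\sqrt2$. So the bias \eqref{eq:bias} is at most $q+(1-q)/\sqrt2$. This matches the quantum strategy, since $\beta=1/\sqrt2$ for CHSH.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:games}, part 3]
The matrix $B$ of the triangle game has $1/6$ on the diagonal and $-1/12$ elsewhere. Let $D=\operatorname{diag}(1,-1,1)$, so that $6B=D\Gamma_3D$. If $C$ comes from a nontrivial theory, so does $DCD$. Lemma~\ref{lem:cycle} then gives $\ip BC=\frac16\ip{\Gamma_3}{DCD}\le3/4$. Three coplanar unit vectors at angles of $120^\circ$ give a quantum strategy with bias $3/4$, which wins with probability $7/8$.

For the classical value, note that $B$ is positive semidefinite. By the Cauchy--Schwarz inequality, the maximum of $a^TBb$ over $a,b\in\{\pm1\}^3$ is attained with $a=b$. Now $a^TBa=(9-(a_0+a_1+a_2)^2)/12$, whose maximum is $2/3$. So the classical value is $5/6$.
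\end{proof}

\subsection{Proof of Corollary~\ref{cor:family}}

\begin{proof}
Let $m=2k+1$. The amplification game $\Amp_k$ of \cite{SWH} is the XOR game on $\{\pm1\}^m$ with matrix $\ip uv/(4^m\mu_m)$. The bias of a box in this game is its slope divided by $\mu_m$. By Lemma~\ref{lem:slope}, this is at most $1/\mu_m$ in a nontrivial theory. The classical strategy of answering $u_1$ and $v_1$ attains that bound.

Let $G_k$ be the equal mixture of $\Amp_k$ and the triangle game, on disjoint question sets. Its value, classically or in any theory, is the average of the two values. So $G_k$ is pinned and $\omega_\cl(G_k)<\omega_Q(G_k)<1$.

A trivial theory $S$ achieves a fixed bias $\delta_0>0$ in every XOR game. It also contains the quantum strategy for the triangle game. Hence $\omega_S(G_k)>\omega_Q(G_k)$ as soon as $1/\mu_m<\delta_0$.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

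Among synchronous boxes, nontrivial communication complexity is equivalent to positive semidefiniteness when entanglement is available. As a result the principle fixes the quantum advantage in every XOR game with a frequent enough consistency test. Three questions remain.

\begin{enumerate}
\item \textbf{How much consistency is needed?} Inequality \eqref{eq:robust} has the form $\ip MC\le\beta\,(1+\kappa_n\Delta(C)/n)$ with $\kappa_n=2n^2$. Apply such an inequality to the XOR of $k$ CHSH games, for which $n=2^{k+1}$ and $\beta=2^{-k/2}$. A box that wins CHSH with probability $p$ then gives $(\sqrt2(2p-1))^k\le1+2\kappa_n$. So a bound $\kappa_n=n^{o(1)}$ would pin CHSH itself. We do not know whether such a bound holds.

\item \textbf{Is entanglement necessary?} Lemmas~\ref{lem:main} and~\ref{lem:cycle} use it to choose the inputs to the box. We do not know whether every synchronous box that is not positive semidefinite causes a collapse with shared randomness alone.

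\item \textbf{The exact threshold for circuits.} The conclusion of \cite[Theorem 2.4]{SWH} remains conditional for $1/6\le\eps<\frac12-\frac1{2\sqrt3}$. A noisy three-bit majority gate can be built from one noisy AND gate and noiseless XOR gates. Any improvement of our constant would therefore also improve the bound of \cite{ES} for circuits of noisy majority gates.
\end{enumerate}

\end{document}
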